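# A short proof of the central limit theorem for the degree distribution of a W-random graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Delmas, Dhersin and Sciauveau proved that the empirical distribution function of the degrees of a dense graph sampled from a smooth graphon has Gaussian finite-dimensional fluctuations. We give a short proof, under weaker hypotheses, using only Bernstein's inequality and the central limit theorem for bounded i.i.d. vectors. The proof gives a linear representation with remainder $O(n^{-3/4}\log^2 n)$. As a by-product we obtain, on compact subintervals of $(0,1)$, the functional convergence that they conjectured.

## 1. Introduction

### The theorem

Let $W:[0,1]^2\to[0,1]$ be symmetric and measurable, with degree function $D(x)=\int_0^1W(x,u)\,du$. Let $X_i$ ($i\ge1$) and $U_{ij}=U_{ji}$ ($i<j$) be independent and uniform on $[0,1]$. The $W$-random graph on $\{1,\dots,n\}$ has edge indicators
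$$A_{ij}=\mathbf 1\{U_{ij}\le W(X_i,X_j)\}.$$
We call $X_i$ the *label* of vertex $i$. The normalized degrees and their empirical distribution function are
$$D_i=\frac1{n-1}\sum_{j\ne i}A_{ij},\qquad \Pi_n(y)=\frac1n\sum_{i=1}^n\mathbf 1\{D_i\le D(y)\}.$$

We assume throughout:

**(H)** $W$ is Lipschitz, and $D$ has a Lipschitz, strictly positive derivative on $[0,1]$.

With $B$ a standard Brownian motion, put
$$\psi_y(u)=\mathbf 1\{u\le y\}-y-\frac{W(y,u)-D(y)}{D'(y)},\qquad \chi_y=\int_0^1\psi_y(u)\,dB_u .$$
In the notation of [5], $\psi_y(u)=\rho(y,u)-\bar\rho(y)$.

**Theorem 1.** *Under* (H), *the finite-dimensional distributions of $\big(\sqrt n\,(\Pi_n(y)-y)\big)_{y\in(0,1)}$ converge to those of the centered Gaussian process $(\chi_y)_{y\in(0,1)}$.*

### Previous work

Bickel, Chen and Levina [3] proved consistency of the empirical degree distribution. Delmas, Dhersin and Sciauveau [5, Theorem 7.2] proved the conclusion of Theorem 1 assuming that $W\in C^3([0,1]^2)$, $D'>0$, $W\le1-\varepsilon_0$ and $D\ge\varepsilon_0$ for some $\varepsilon_0>0$. These assumptions imply (H).

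Their proof takes two sections and two appendices. It compares the variance of $\Pi_n(y)$ with that of its Hájek projection. For this it uses a uniform lattice Edgeworth expansion for binomial laws, a bivariate Berry–Esseen theorem, and a uniform lower bound on a covariance determinant. They conjecture convergence in the Skorokhod space [5, Remark 7.4]. (Their results on smooth functions of homomorphism densities are separate and are not treated here.)

Lunde and Lahiri [6] recently proved finite-dimensional and functional limit theorems for *sparse* graphon models, in which the edge density tends to zero and the kernel may be unbounded. They avoid Edgeworth expansions. Their proof still uses the Hájek projection, together with a full Hoeffding decomposition, an integrated local limit theorem, and Fourier bounds on higher differences of binomial probabilities.

### What is new

We prove the following representation directly. Write
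$$\ell=\log n,\qquad \delta=n^{-1/2}\ell^2,\qquad \varepsilon=n^{-3/4}\ell^2,$$
and define $R_n(y)$ by
$$\Pi_n(y)-y=\frac1n\sum_{j=1}^n\psi_y(X_j)+R_n(y).$$

**Proposition 2.** *Under* (H) *there are $C$ and $n_0$, depending only on $W$, such that for all $n\ge n_0$ and $y\in[\delta,1-\delta]$,*
$$\mathbb P\big(|R_n(y)|>C\varepsilon\big)\le Cn\,e^{-\ell^2/4}.$$

**Proof of Theorem 1 from Proposition 2.** Since $\sqrt n\,\varepsilon\to0$, we have $\sqrt n\,R_n(y)\to0$ in probability for each $y\in(0,1)$. The vectors $(\psi_{y_1}(X_j),\dots,\psi_{y_k}(X_j))$ are i.i.d., bounded and centered. Their covariances $\int_0^1\psi_{y_r}\psi_{y_s}$ are those of $(\chi_{y_1},\dots,\chi_{y_k})$. The classical central limit theorem concludes the proof. ∎

The idea behind Proposition 2 is as follows. Only vertices whose labels lie in a short window around $y$ matter. We move all these labels to the point $y$ and redraw the graph with the same $U_{ij}$. Given the modified graph, the erased labels are independent and exactly uniform on the window. The uniform distribution function is linear, so only the *sum* of the modified degrees of these vertices matters. We therefore never approximate the law of a degree, and we need no projection or variance asymptotics.

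The use of a shrinking window with Bernstein's inequality goes back to Bahadur's work on sample quantiles [1]. Correction terms like the last term of $\psi_y$ are familiar from empirical processes of pseudo-observations [2, 7]. We use no result from these papers or from [5, 6].

## 2. The one tool

Bernstein's inequality states that if $Y_j$ are finitely many independent centered variables with $|Y_j|\le M$ and $\sum_j\operatorname{Var}Y_j\le v$, then
$$\mathbb P\Big(\Big|\sum_jY_j\Big|>t\Big)\le2\exp\Big(-\frac{t^2}{2v+2Mt/3}\Big).$$
Taking $M=2$ and $t=\ell\sqrt v\le v$ gives the form we need.

> If $\xi_j$ are independent, $|\xi_j|\le1$, $\sum_j\mathbb E|\xi_j|\le v$ and $v\ge\ell^2$, then
> $$\Big|\sum_j(\xi_j-\mathbb E\xi_j)\Big|\le\ell\sqrt v\tag{$\star$}$$
> except with probability at most $2e^{-\ell^2/4}$.

We also apply $(\star)$ conditionally on a $\sigma$-field, on an event of that $\sigma$-field where its hypotheses hold. The bound on the exceptional probability is the same.

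## 3. Proof of Proposition 2

We apply $(\star)$ a total of $O(n)$ times. All estimates are asserted outside the union of the exceptional events, which has probability $O(ne^{-\ell^2/4})$. Implied constants are deterministic and depend only on $W$, and $n$ is large in terms of $W$. Note that
$$\ell\sqrt{n\delta}=n\varepsilon,\qquad \ell/\sqrt n=\delta/\ell,\qquad 1/n\le\delta^2\le\varepsilon\le\delta/\ell .$$

Fix $y\in[\delta,1-\delta]$ and set
$$d=D(y),\qquad a=D'(y),\qquad I=[y-\delta,y+\delta],\qquad J=\{i\le n:X_i\in I\},$$
$$S=\frac1n\sum_{j=1}^nW(y,X_j)-d,\qquad \Delta_i=\mathbf 1\{D_i\le d\}-\mathbf 1\{X_i\le y\}.$$
Since $nR_n(y)=\sum_i\Delta_i+nS/a$, we must show that
$$\sum_{i=1}^n\Delta_i=-\frac{nS}{a}+O(n\varepsilon).\tag{1}$$

**Step 1: only the window matters.** Given $X_i$, the variables $A_{ij}$ ($j\neq i$) are independent with mean $D(X_i)$. So $(\star)$, with $v=2n\delta$ for the first estimate and $v=n$ for the others, gives
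$$|J|=2n\delta+O(n\varepsilon),\qquad S=O(\delta/\ell),\qquad D_i=D(X_i)+O(\delta/\ell)\ \text{ for all }i.\tag{2}$$
In particular $|J|\le3n\delta$. If $i\notin J$, then $|D(X_i)-d|\ge\delta\min D'$. By (2), $D_i-d$ then has the sign of $X_i-y$. Hence $\Delta_i=0$ for $i\notin J$.

**Step 2: collapse the window to a point.** Let $\hat X_j=y$ for $j\in J$, and $\hat X_j=X_j$ otherwise. Define
$$\hat A_{ij}=\mathbf 1\{U_{ij}\le W(\hat X_i,\hat X_j)\},\qquad \hat D_i=\frac1{n-1}\sum_{j\ne i}\hat A_{ij},\qquad t_i=\frac{d-\hat D_i}{a}.$$

Fix $i$ and condition on $X_i=x\in I$. The pairs $(A_{ij},\hat A_{ij})$, $j\ne i$, are then independent, being functions of $(X_j,U_{ij})$. The label $X_j$ is moved with probability $2\delta$, and by at most $\delta$. So by (H), under this conditioning,
$$\mathbb EA_{ij}=D(x)=d+a(x-y)+O(\delta^2),\qquad \mathbb E\hat A_{ij}=\mathbb EW(y,\hat X_j)=d+O(\delta^2),$$
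$$\mathbb E|A_{ij}-\hat A_{ij}|=\mathbb E|W(x,X_j)-W(y,\hat X_j)|=O(\delta).$$
Apply $(\star)$ to the $\hat A_{ij}$ with $v=n$, and to the $A_{ij}-\hat A_{ij}$ with $v$ a constant multiple of $n\delta$. We get, for all $i\in J$,
$$t_i=O(\delta/\ell),\qquad D_i=\hat D_i+a(X_i-y)+O(\varepsilon).\tag{3}$$
The second estimate says that $D_i-d=a(X_i-y-t_i)+O(\varepsilon)$. So there is a constant $K=K(W)$ such that, for all $i\in J$,
$$\Delta_i^-\le\Delta_i\le\Delta_i^+,\qquad\text{where }\ \Delta_i^\pm=\mathbf 1\{X_i\le y+t_i\pm K\varepsilon\}-\mathbf 1\{X_i\le y\}.\tag{4}$$

**Step 3: reveal the erased labels.** Condition on all the $\hat X_j$ and all the $U_{jk}$. This determines $J=\{i:\hat X_i=y\}$ and every $t_i$. The labels $X_i$, $i\in J$, are conditionally independent and uniform on $I$.

Consider the event that $|J|\le3n\delta$ and $|t_i|+K\varepsilon\le\delta$ for all $i\in J$. It is determined by the conditioning, and it is implied by (2) and (3). On this event the $\Delta_i^+$, $i\in J$, are conditionally independent with means exactly $(t_i+K\varepsilon)/(2\delta)$. The same holds for the $\Delta_i^-$, with means $(t_i-K\varepsilon)/(2\delta)$. So $(\star)$ with $v=3n\delta$ gives
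$$\sum_{i\in J}\Delta_i^\pm=\sum_{i\in J}\frac{t_i\pm K\varepsilon}{2\delta}+O(n\varepsilon).$$
Since $|J|\varepsilon/\delta\le3n\varepsilon$, Step 1 and (4) yield
$$\sum_{i=1}^n\Delta_i=\frac1{2\delta}\sum_{i\in J}t_i+O(n\varepsilon).\tag{5}$$

**Step 4: sum the modified degrees.** Now condition instead on all the $X_j$, and work on the event $|J|\le3n\delta$. For $i\in J$,
$$\mathbb E[\hat D_i\mid X]=\frac1{n-1}\sum_{j\ne i}W(y,\hat X_j)=d+S+O\Big(\frac{|J|\delta+1}{n}\Big)=d+S+O(\varepsilon).$$
The quantity $\frac{n-1}2\sum_{i\in J}\hat D_i$ is a sum of conditionally independent variables in $[0,1]$, one for each pair of vertices meeting $J$. There are at most $3n^2\delta$ such pairs. So $(\star)$ with $v=3n^2\delta$ gives
$$\sum_{i\in J}(\hat D_i-d)=|J|\,S+O\big(n\delta\varepsilon+\ell\sqrt\delta\big).$$
Divide by $-2a\delta$ and use $\ell/\sqrt\delta=n^{1/4}\le n\varepsilon$. We obtain
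$$\frac1{2\delta}\sum_{i\in J}t_i=-\frac{|J|}{2\delta}\cdot\frac Sa+O(n\varepsilon)=-\frac{nS}a+O(n\varepsilon),$$
where the last equality uses the first two estimates in (2). Together with (5), this proves (1). ∎

This completes the proof of Theorem 1.

**Remark.** The introduction of [5] divides degrees by $n$, while its Section 7 divides by $n-1$. Our proof covers both conventions: the $D_i$ enter only through (2) and (3), and these estimates absorb a change of $O(1/n)$.

## 4. A by-product: functional convergence

The exceptional probability in Proposition 2 is small enough for a union bound over $y$. This proves the conjecture of [5, Remark 7.4] on compact subintervals of $(0,1)$. To my knowledge the result is new for dense graphs; see [6] for the sparse case. Write $\mathbb D$ for the Skorokhod space.

**Theorem 3.** *Under* (H), *almost surely,*
$$\sup_{\delta\le y\le1-\delta}|R_n(y)|=O(n^{-3/4}\log^2n).$$
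*Moreover, for every $b\in(0,1/2)$, the process $\sqrt n\,(\Pi_n(y)-y)$ converges in distribution in $\mathbb D[b,1-b]$ to a continuous version of $\chi$.*

**Proof.** Write $R_n=\Pi_n-F_n+V_n$, where
$$F_n(y)=\frac1n\sum_{j=1}^n\mathbf 1\{X_j\le y\},\qquad V_n(y)=\frac1n\sum_{j=1}^n\frac{W(y,X_j)-D(y)}{D'(y)}.$$
By (H), the summands of $V_n$ are bounded, centered, and Lipschitz in $y$ with a deterministic constant.

Divide $[\delta,1-\delta]$ into $n$ equal intervals. Apply Proposition 2 at their endpoints, and apply $(\star)$ with $v=\ell^2$ to the number of labels in each interval. Outside an event of probability $O(n^2e^{-\ell^2/4})$, we get that $R_n=O(\varepsilon)$ at all endpoints, and that $F_n-V_n$ oscillates by $O(\ell^2/n)$ on each interval. Since $\Pi_n$ is nondecreasing, $R_n=O(\varepsilon)$ on all of $[\delta,1-\delta]$. The Borel–Cantelli lemma gives the first claim.

For the second claim it now suffices to show that
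$$\frac1{\sqrt n}\sum_{j=1}^n\psi_y(X_j)=\sqrt n\,(F_n(y)-y)-\sqrt n\,V_n(y)$$
converges in $\mathbb D[0,1]$ to a continuous version of $\chi$. By Donsker's theorem [4], the first term on the right converges to a Brownian bridge. The second term satisfies
$$\mathbb E\big[nV_n(0)^2\big]=O(1),\qquad \mathbb E\big[n(V_n(y)-V_n(z))^2\big]=O(|y-z|^2),$$
so it is tight in $C[0,1]$ by Kolmogorov's criterion [4, Theorem 12.3]. The difference is therefore tight, with continuous limit points. Its finite-dimensional distributions converge to those of $\chi$ by the classical central limit theorem. ∎

In general, $[b,1-b]$ cannot be replaced by $[0,1]$. Evaluation at $0$ is continuous on $\mathbb D[0,1]$, and $\sqrt n\,\Pi_n(0)\ge0$. But $\chi_0$ is a nondegenerate centered Gaussian variable whenever $W(0,\cdot)$ is not constant. An example that satisfies all the hypotheses of [5] is $W(x,u)=(1+x+u)/4$.
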